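\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\k{\kappa}
\def\l{\lambda}
\def\s{\sigma}
\def\sH{\mathsf H}
\def\sK{\mathsf K}
\def\sP{\mathsf P}
\def\sQ{\mathsf Q}
\def\sR{\mathsf R}
\def\CC{\mathcal C}
\def\CE{\mathcal E}
\def\CV{\mathcal V}
\def\NN{\mathbb N}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\proj{\operatorname{proj}}
\newcommand{\ff}[2]{{#1}^{\underline{#2}}}
\newcommand{\hyp}[5]{{}_{#1}F_{#2}\left(\begin{matrix}#3\\ #4\end{matrix};#5\right)}

\begin{document}

\title[Positive kernels for Hahn polynomials]
{Positive kernels and Ces\`aro means for Hahn polynomials of several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hahn, Racah, Jacobi polynomials, several variables, reproducing kernels, Ces\`aro means, positivity}
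\subjclass[2020]{33C50, 33C45, 42C10}

\begin{abstract}
For the Hahn polynomials on the discrete simplex with parameters $\k_i\ge0$, the
reproducing kernel is shown to be an average of Racah polynomials against a
probability measure that does not depend on the degree. Two sharp theorems follow,
both uniform in the size $N$ of the simplex. The Ces\`aro $(C,\delta)$ means are
positive for all $N$ if and only if $\delta\ge|\k|+d+1$, and they are uniformly
bounded if and only if $\delta>|\k|-\min_i\k_i+d-\frac12$. In one variable, the
sequences that are positive definite for the Hahn polynomials for every $N$ are
exactly those that are positive definite for the Jacobi polynomials. This fails in
two variables.
\end{abstract}

\maketitle

\section{Introduction}

For a positive integer $N$, let $\ZZ_N^{d+1}:=\{x\in\NN_0^{d+1}:|x|=N\}$, where
$|x|:=x_1+\cdots+x_{d+1}$. Given $\k\in\RR^{d+1}$ with $\k_i>-1$, put
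$\l:=|\k|+d+1$. The Hahn weight function, normalized to have total mass one, is
$$
 \sH_{\k,N}(x):=\frac{N!}{(\l)_N}\prod_{i=1}^{d+1}\frac{(\k_i+1)_{x_i}}{x_i!},
 \qquad x\in\ZZ_N^{d+1},
$$
and its orthogonal polynomials are the Hahn polynomials of $d$ variables \cite{KM}.
For $0\le n\le N$, let $\CV_n^d(\sH_{\k,N})$ be the space of those of degree $n$. We
write $\sP_n(x,y)=\sP_n(\sH_{\k,N};x,y)$ for its reproducing kernel, so that the
orthogonal projection onto it is
$$
 \proj_nf(x)=\sum_{y\in\ZZ_N^{d+1}}\sP_n(x,y)f(y)\sH_{\k,N}(y).
$$
For $\delta>-1$ and $m\in\NN_0$, the Ces\`aro $(C,\delta)$ means are
$$
 S_m^\delta(\sH_{\k,N}):=\frac1{A_m^\delta}\sum_{n=0}^{\min\{m,N\}}A_{m-n}^\delta\proj_n,
 \qquad A_m^\delta:=\frac{(\delta+1)_m}{m!}.
$$

As $N\to\infty$, the law of $x/N$ tends to the normalized Jacobi weight $W_\k$ on the
simplex, which is proportional to $\prod_ix_i^{\k_i}$. The harmonic analysis of
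$W_\k$ rests on a formula of Xu \cite{X98}, which writes the reproducing kernel as an
average of a Jacobi polynomial of one variable. Together with Gasper's theorem
\cite{G77} on the positivity of the $(C,\a+\b+2)$ means of Jacobi series, it shows
that the $(C,\delta)$ means on the simplex are positive for $\delta\ge\l$. It also
underlies the determination of their critical index in \cite{LX,DaX}.

For the Hahn kernel, a closed form was found by Griffiths and Span\`o \cite{GS} and
by Xu \cite{X15}, who deduced from it that the Poisson kernel $\sum_nr^n\sP_n$ is
nonnegative for $0\le r\le1$. This closed form is an alternating sum and not an
average. Nor can one simply replace Jacobi by Hahn polynomials in the continuous
formula. Already for $d=1$, a positive product formula for the Hahn polynomials
$\sQ_n(x;\a,\b,N)$ would force $|\sQ_n(x)|\le1$, whereas
$\sQ_N(1)=-(N+\b)/(\a+1)$.

We show that the right substitute is a family of Racah polynomials $\sR_n$. If all
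$\k_i\ge0$, there are probability measures $\mu_{x,y}$ on $\{0,\ldots,N\}$,
independent of $n$, such that
\begin{equation}\label{eq:intro}
 \sP_n(x,y)=\pi_n\sum_{j=0}^N\sR_n(j)\,\mu_{x,y}(j),\qquad 0\le n\le N,
\end{equation}
where $\pi_n^{-1}$ is the squared norm of $\sR_n$ (Theorem \ref{thm:formula}). From
this we obtain two results in which the degree is not restricted in terms of $N$.
\begin{itemize}
\item The operators $S_m^\delta(\sH_{\k,N})$ are positive for all $m$ and $N$ if and
only if $\delta\ge\l$ (Theorem \ref{thm:positive}). This is the discrete counterpart
of Gasper's theorem, with the same order $\delta$. For $\k_i\ge0$ it contains the
positivity of the Poisson kernel, since Abel means are averages of Ces\`aro means.
\item With $\s_\k:=|\k|-\min_i\k_i+d-\frac12$, the supremum over $N$ of the uniform
norm of $S_m^\delta(\sH_{\k,N})$ has the exact order $1$, $\log m$ or
$m^{\s_\k-\delta}$ according as $\delta>\s_\k$, $\delta=\s_\k$ or $0\le\delta<\s_\k$
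(Theorem \ref{thm:norm}).
\end{itemize}
Griffiths and Span\`o asked, in their problem (P2) \cite[Section 1]{GS}, when a
sequence that is positive definite for the Jacobi polynomials is also positive
definite for the Hahn polynomials. We prove that this always holds when $d=1$ and
$\k_i\ge0$, and we give a counterexample for $d=2$. We do not treat negative $\k_i$,
and we do not describe all positive definite sequences for a fixed $N$.

Among earlier results, Gasper \cite{G73} proved that a discrete Poisson kernel of
the Hahn polynomials is nonnegative; further positive kernels are constructed in
\cite{GS}. For the discrete Chebyshev polynomials, Sharapudinov \cite{Sh} proved that
the de la Vall\'ee-Poussin means of degree $O(\sqrt N)$ are uniformly bounded. His
norm is taken on the whole interval, while ours is taken on the lattice. For $d=1$
and $\k=0$, formula \eqref{eq:intro} is a recoupling identity for $SU(2)$, and the
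$\sR_n(j)$ are the eigenvalues of the extremal equivariant channels described, for
example, in \cite{ARS}. Methods taken from other authors are credited where they are
used.

Section 2 collects what we need about Hahn and Racah polynomials. Formula
\eqref{eq:intro} is proved in Section 3. The positivity of the Ces\`aro means is the
subject of Section 4, and their norms are estimated in Section 5. Positive definite
sequences are discussed in Section 6.

\section{Hahn and Racah polynomials}

\subsection{Notations}
We write $(a)_k=a(a+1)\cdots(a+k-1)$ and $\ff ak=a(a-1)\cdots(a-k+1)$, and we use the
usual multiindex notation. The Jacobi polynomials are $P_n^{(\a,\b)}$. For $a>0$,
$u\in\NN_0$ and $v\in\RR$, let
$$
 F^a_{u,v}(t):={}_2F_1(-u,-v;a;t).
$$
This polynomial has exact degree $u$ if $v\ge u$. The norm of an operator on
$\ell^p(\sH_{\k,N})$ is denoted by $\|\cdot\|_p$. The letter $C$ stands for positive
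constants that never depend on $N$. From now on, $\k_i\ge0$ for all $i$.

\subsection{The closed form of the Hahn kernel}
For $x,y\in\ZZ_N^{d+1}$, let
$$
 \Phi_{x,y}(t):=\prod_{i=1}^{d+1}F^{\k_i+1}_{x_i,y_i}(t)=\sum_{k=0}^N\CE_k(x,y)t^k,
 \qquad \CE_k(x,y)=\sum_{|\g|=k}\frac{(-x)_\g(-y)_\g}{(\k+\mathbf 1)_\g\,\g!}.
$$
For $0\le n\le N$, define a linear functional on polynomials of degree at most $N$ by
$$
 \Lambda_n(t^k):=c_{n,N}\frac{(-n)_k(n+\l-1)_k}{(-N)_k(-N)_k},\qquad
 c_{n,N}:=\frac{(2n+\l-1)(\l-1)_n(-N)_n}{(\l-1)\,n!\,(N+\l)_n}.
$$
The closed form of \cite[Proposition 3.5]{GS} and \cite[Section 4]{X15} states that
\begin{equation}\label{eq:closed}
 \sP_n(x,y)=\Lambda_n(\Phi_{x,y}).
\end{equation}

\subsection{Racah polynomials}
Let $b,c\ge1$ and $b+c=\l$. For $0\le n,j\le N$, let
$$
 \sR_n(j):=\hyp43{-n,\ n+\l-1,\ -j,\ j+b}{b,\ -N,\ N+\l}{1}.
$$
These are the Racah polynomials of \cite[Section 9.2]{KLS} with parameters
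$(b-1,c-1,-N-1,N+b)$. They satisfy
\begin{equation}\label{eq:orth}
 \sum_{j=0}^Nw_j\sR_n(j)\sR_m(j)=\frac{\delta_{n,m}}{\pi_n},
\end{equation}
where
\begin{align*}
 \pi_n&=\frac{2n+\l-1}{\l-1}\,\frac{(\l-1)_n(b)_n}{n!\,(c)_n},\\
 w_j&=\frac{2j+b}{b}\left(\frac{(b)_j}{j!}\right)^2\frac{(c)_{N-j}}{(N-j)!}\,
 \frac{(\l)_{N+j}}{(b+1)_{N+j}}\left(\frac{N!}{(\l)_N}\right)^2.
\end{align*}
In particular $\sum_jw_j=1$. By Stirling's formula and $c\ge1$,
\begin{equation}\label{eq:size}
 \pi_n\le C(n+1)^{2b-1},\qquad w_j\le C(j+1)^{2b-1}N^{-2b}.
\end{equation}

\begin{lem}\label{lem:whipple}
For $0\le n,j\le N$, we have $\Lambda_n\big(F^c_{N-j,\,N+b+j}\big)=\pi_n\sR_n(j)$.
\end{lem}

\begin{proof}
The left hand side is $c_{n,N}$ times a balanced series, to which Whipple's
transformation \cite[Theorem 3.3.3]{AAR} applies:
$$
 \hyp43{-n,\ n+\l-1,\ j-N,\ -N-b-j}{-N,\ c,\ -N}{1}
 =\frac{(b)_n(N+\l)_n}{(c)_n(-N)_n}\,\sR_n(j).
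$$
Multiplying by $c_{n,N}$ gives the assertion.
\end{proof}

\section{A positive formula for the reproducing kernels}

By \eqref{eq:closed} and Lemma \ref{lem:whipple}, we need to expand $\Phi_{x,y}$ in
the polynomials $F^c_{j,M-j}$, $M=2N+b$, with nonnegative coefficients. Fix $c\ge1$.
For real $M\ge0$, let $\CC(M)$ be the convex cone generated by the polynomials
$F^c_{j,M-j}$ with integers $0\le j\le M/2$.

\begin{lem}\label{lem:connect}
If $a\ge c$, $u\in\NN_0$ and $v\ge u$, then $F^a_{u,v}\in\CC(u+v+a-c)$.
\end{lem}

\begin{proof}
We may assume $a>c$. Let $M=u+v+a-c$ and $\b=-M-c$. Then $F^a_{u,v}(t)$ and
$F^c_{j,M-j}(t)$ are $P_u^{(a-1,\b)}(1-2t)$ and $P_j^{(c-1,\b)}(1-2t)$, normalized to
be $1$ at $t=0$. The connection formula \cite[(18.18.14)]{DLMF} is a rational
identity in $\b$, and here it reads
$$
 F^a_{u,v}=\sum_{j=0}^u\binom uj\frac{(c)_j(a-c)_{u-j}}{(a)_u}\,
 \frac{(M-2j)\,\ff vj\,(v+a)_{u-j}}{\ff{(M-j)}{u+1}}\,F^c_{j,M-j}.
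$$
All factors are positive, since $M>2u$.
\end{proof}

The next proof follows Koornwinder's derivation \cite{K78} of nonnegative
linearization from an addition formula. We keep the resulting sum of squares in
algebraic form, so that it can be continued to negative indices.

\begin{lem}\label{lem:product}
Let $u,u'\in\NN_0$, $v\ge u$, $v'\ge u'$ and $M=u+v+u'+v'+c$. Then
$F^c_{u,v}F^c_{u',v'}\in\CC(M)$.
\end{lem}

\begin{proof}
By continuity we may assume $\a:=c-1>0$. The disk polynomials are
$$
 Z^\a_{m,n}(re^{i\theta})=r^{n-m}e^{i(m-n)\theta}\,{}_2F_1(-m,n+\a+1;\a+1;1-r^2),
 \qquad m\le n,
$$
together with $Z^\a_{n,m}=\overline{Z^\a_{m,n}}$. They are orthogonal on the unit
disk with respect to the weight $(1-|z|^2)^\a$. For $0\le r_i\le1$ and
$s_i=1-r_i^2$, the addition formula of \v Sapiro and Koornwinder \cite{Sa,K72} is
\begin{align*}
 Z^\a_{m,n}(r_1r_2+\sqrt{s_1s_2}\,z)=\sum_{k=0}^m\sum_{l=0}^n{}&
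 \varepsilon_{k,l}\,\ff mk(m+c)_l\,\ff nl(n+c)_k\,(s_1s_2)^{\frac{k+l}2}\\
 &\times Z^{\a+k+l}_{m-k,n-l}(r_1)\,Z^{\a+k+l}_{m-k,n-l}(r_2)\,Z^{\a-1}_{k,l}(z),
\end{align*}
where $\varepsilon_{k,l}=\a/\big((\a+k+l)\,k!\,l!\,(\a+l)_k(\a+k)_l\big)>0$.

Let $n,n'$ be large integers and $\b=n+n'-u-u'$. Put
$G_j(s)={}_2F_1(-j,j+\b+c;c;s)$ and define $\g_j$ by
\begin{equation}\label{eq:lin}
 {}_2F_1(-u,n+c;c;s)\,{}_2F_1(-u',n'+c;c;s)=\sum_{j=0}^{u+u'}\g_jG_j(s).
\end{equation}
Equivalently, $Z^\a_{u,n}Z^\a_{u',n'}=\sum_j\g_jZ^\a_{j,j+\b}$. Evaluate this
identity at $r_1r_2+\sqrt{s_1s_2}\,z$, apply the addition formula to each disk
polynomial, and integrate in $z$ against the normalized weight $(1-|z|^2)^{\a-1}$.
On the left, the term $(k,l)$ of the first factor pairs only with the term $(l,k)$
of the second. On the right, only the terms $(0,0)$ survive. After cancelling
$(r_1r_2)^\b$, we obtain
\begin{equation}\label{eq:sos}
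 \sum_{k=0}^u\sum_{l=0}^{u'}e_{k,l}\,\ff nl(n+c)_k\,\ff{(n')}k(n'+c)_l\,
 T_{k,l}(s_1)T_{k,l}(s_2)=\sum_{j=0}^{u+u'}\g_jG_j(s_1)G_j(s_2).
\end{equation}
Here $e_{k,l}>0$ does not depend on $n,n'$, and
$$
 T_{k,l}(s)=s^{k+l}\,\hyp21{k-u,\ n+c+k}{c+k+l}{s}\hyp21{l-u',\ n'+c+l}{c+k+l}{s}
$$
has degree at most $u+u'$.

The identities \eqref{eq:lin} and \eqref{eq:sos} are rational in $n$ and $n'$. They
therefore hold whenever $G_j$ has exact degree $j$ for all $j\le u+u'$. This is the
case for $n=-c-v$ and $n'=-c-v'$, because then $G_j=F^c_{j,M-j}$ and $M>2(u+u')$.
For these values the left hand side of \eqref{eq:lin} is $F^c_{u,v}F^c_{u',v'}$, and
$$
 \ff nl(n+c)_k\,\ff{(n')}k(n'+c)_l=(v+c)_l\,\ff vk\,(v'+c)_k\,\ff{(v')}l>0.
$$
Expand each $T_{k,l}$ in the $G_j$ and compare the coefficients of
$G_j(s_1)G_j(s_2)$ in \eqref{eq:sos}. This exhibits $\g_j$ as a positive combination
of squares of real numbers.
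\end{proof}

\begin{thm}\label{thm:formula}
Let $1\le c\le1+\min_i\k_i$ and $b=\l-c$. For all $x,y\in\ZZ_N^{d+1}$ there is a
probability measure $\mu_{x,y}$ on $\{0,\ldots,N\}$ such that
\begin{equation}\label{eq:formula}
 \sP_n(x,y)=\pi_n\sum_{j=0}^N\sR_n(j)\,\mu_{x,y}(j),\qquad 0\le n\le N.
\end{equation}
Moreover, $\sum_y\mu_{x,y}(j)\sH_{\k,N}(y)=w_j$ for every $x$ and $j$.
\end{thm}

\begin{proof}
The polynomial $F^{\k_i+1}_{x_i,y_i}$ is symmetric in $x_i,y_i$, so it belongs to
$\CC(x_i+y_i+\k_i+1-c)$ by Lemma \ref{lem:connect}. Lemma \ref{lem:product} says that
$\CC(M)\,\CC(M')\subset\CC(M+M'+c)$. Using this $d$ times gives
$\Phi_{x,y}\in\CC(2N+b)$. Since $\Phi_{x,y}$ has degree at most $N$,
$$
 \Phi_{x,y}=\sum_{j=0}^N\mu_{x,y}(j)F^c_{N-j,\,N+b+j}\qquad\hbox{with }\mu_{x,y}(j)\ge0.
$$
Setting $t=0$ shows that $\mu_{x,y}$ has mass one. Applying $\Lambda_n$ gives
\eqref{eq:formula}. Finally, $\sum_y\sP_n(x,y)\sH_{\k,N}(y)=\delta_{n,0}$, and by
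\eqref{eq:orth} the weight $w$ is the only solution of
$\pi_n\sum_j\sR_n(j)w_j=\delta_{n,0}$, $0\le n\le N$.
\end{proof}

For a function $\phi$ on $\{0,\ldots,N\}$, define
$$
 T_\phi:=\sum_{n=0}^N\phi(n)\proj_n,\qquad
 \widehat\phi(j):=\sum_{n=0}^N\phi(n)\pi_n\sR_n(j),\qquad
 \|\phi\|_*:=\sum_{j=0}^Nw_j|\widehat\phi(j)|.
$$

\begin{cor}\label{cor:transfer}
Let $b,c$ be as in Theorem \ref{thm:formula}. If $\widehat\phi\ge0$, then $T_\phi$ is
a positive operator. For every $\phi$ and $1\le p\le\infty$, we have
$\|T_\phi\|_p\le\|\phi\|_*$.
\end{cor}

\begin{proof}
The kernel of $T_\phi$ is symmetric and equals
$\sum_j\widehat\phi(j)\mu_{x,y}(j)$. Its $\ell^1$ norm in $y$ is at most
$\|\phi\|_*$ by the last statement of the theorem.
\end{proof}

\section{Positivity of the Ces\`aro means}

\begin{thm}\label{thm:positive}
Let $\k_i\ge0$ for $1\le i\le d+1$ and $\delta>-1$. The operators
$S_m^\delta(\sH_{\k,N})$ are positive for all $m\ge0$ and $N\ge1$ if and only if
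$\delta\ge|\k|+d+1$.
\end{thm}

We first reduce the theorem to a statement about one power series. For $B>0$, let
$$
 g_B(r,s):=\sum_{n=0}^\infty\frac{(B)_n}{n!}P_n^{(B-1,0)}(1-2s)\,r^n,
 \qquad 0\le r<1,\quad 0\le s\le1.
$$
By \cite[(18.12.3)]{DLMF} and the binomial theorem,
\begin{equation}\label{eq:gB}
 g_B(r,s)=\frac1{2\pi}\int_0^{2\pi}\big(1+r-2\sqrt{r(1-s)}\cos\theta\big)^{-B}d\theta.
\end{equation}
We also need the following special case of \cite[(18.18.14)]{DLMF}:
\begin{equation}\label{eq:CD}
 \frac{(B+1)_n}{n!}P_n^{(B,0)}=\sum_{l=0}^n\frac{2l+B}{B}\,\frac{(B)_l}{l!}P_l^{(B-1,0)}.
\end{equation}

\begin{prop}\label{prop:key}
Let $\l>1$, $q\in\NN_0$ and $B=\l+2q+1$. All Taylor coefficients at the origin of
$$
 G(r,t):=(1-r)^{-\l}\int_0^1g_\l(r,s)\,g_B(t,s)\,s^{\l+q-1}ds
$$
are nonnegative.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
If $x$ and $y$ have disjoint supports, then $\Phi_{x,y}=1$. By \eqref{eq:closed},
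the kernel of $S_1^\delta$ at $(x,y)$ is then
$$
 1-\frac{N(\l+1)}{(N+\l)(\delta+1)}.
$$
This is nonnegative for all $N$ only if $\delta\ge\l$.

For the converse it suffices to take $\delta=\l$, since means of higher order are
averages of means of order $\l$. We use Corollary \ref{cor:transfer} with $c=1$ and
$b=\l-1$. Let $\phi(n)=A^\l_{m-n}$ for $n\le m$ and $\phi(n)=0$ for $n>m$. Clearly
$\widehat\phi(0)\ge0$. Fix $1\le j\le N$, put $q=j-1$ and $B=2j+b=\l+2q+1$, and
consider the functional
$$
 I(f):=\int_0^1f(s)P_{N-j}^{(B,0)}(1-2s)\,s^{j+b-1}ds.
$$
The Rodrigues formula gives
$I(s^k)=(j+1-k)_{N-j}/(j+b+k)_{N-j+1}$. Hence $I(1)>0$ and
$$
 I(s^k)=I(1)\frac{(-j)_k(j+b)_k}{(-N)_k(N+\l)_k},\qquad 0\le k\le N.
$$
Let $p_n(s)={}_2F_1(-n,n+b;b;s)=n!\,P_n^{(b-1,0)}(1-2s)/(b)_n$. It follows that
$I(p_n)=I(1)\sR_n(j)$ for $n\le N$. For $n>N$ we have $I(p_n)=0$, because $p_n$ is
orthogonal to polynomials of degree $N$ with respect to $s^{b-1}ds$. Therefore
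$$
 I(1)\,\widehat\phi(j)=I(K_m),\qquad K_m:=\sum_{n=0}^mA^\l_{m-n}\pi_np_n.
$$
By \eqref{eq:CD} with $b$ in place of $B$, we have
$\sum_mK_m(s)r^m=(1-r)^{-\l}g_\l(r,s)$. Now expand $P_{N-j}^{(B,0)}$ by
\eqref{eq:CD} and note that $j+b-1=\l+q-1$. This shows that $I(K_m)$ is a positive
combination of the coefficients of $r^mt^l$, $0\le l\le N-j$, in $G(r,t)$. Thus
$\widehat\phi(j)\ge0$ by Proposition \ref{prop:key}.
\end{proof}

The proposition is proved by means of three lemmas. For fixed $A$ and $B$, let
$$
 \Psi_p(r,t):=(1-r)^{p-A}(1-t)^{p-B}\,{}_2F_1(p,p;1;rt).
$$

\begin{lem}\label{lem:G}
With $A=2\l$ and $B=\l+2q+1$, there is a constant $C>0$ such that
$$
 G=C\sum_{k=0}^q\binom qk(\l)_k\,(2q-k)!\;\Psi_{\l+k}.
$$
\end{lem}

\begin{proof}
For $z_1,z_2$ in the unit disk, let
$$
 Y(z_1,z_2):=\int_{|\zeta|<1}\frac{(1-|\zeta|^2)^{\l+q-1}\,d\zeta}
 {(1+|z_1|^2-2\operatorname{Re}z_1\bar\zeta)^{\l}\,(1+|z_2|^2-2\operatorname{Re}z_2\bar\zeta)^{B}},
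$$
where $d\zeta$ is area measure. By \eqref{eq:gB} with $s=1-|\zeta|^2$, the function
$\pi(1-r)^\l G(r,t)$ is the average of $Y$ over $|z_1|^2=r$, $|z_2|^2=t$.

Consider the points $X=(1,\zeta)/\sqrt{1-|\zeta|^2}$ and
$Z_i=(1+|z_i|^2,2z_i)/(1-|z_i|^2)$ on the unit hyperboloid of the Lorentz form
$[\cdot,\cdot]$ on $\RR\times\RR^2$. Its invariant measure is
$dX=(1-|\zeta|^2)^{-3/2}d\zeta$. Since $\l+q-1=(\l+B-3)/2$,
$$
 (1-|z_1|^2)^\l(1-|z_2|^2)^B\,Y(z_1,z_2)=\int[X,Z_1]^{-\l}[X,Z_2]^{-B}dX.
$$
By invariance, the right hand side depends only on $[Z_1,Z_2]=(1+w)/(1-w)$, where
$$
 1-w=\frac{(1-|z_1|^2)(1-|z_2|^2)}{|1-z_1\bar z_2|^2}.
$$
Call it $f(w)$. To compute it, take $z_2=0$ and $z_1=\sqrt w$, and expand in powers
of $\operatorname{Re}\zeta$. This gives
\begin{align*}
 f(w)&=C\Big(\frac{1-w}{1+w}\Big)^{\l}\hyp21{\l/2,\ (\l+1)/2}{\l+q+1}{\frac{4w}{(1+w)^2}}\\
 &=C(1-w)^\l\hyp21{-q,\ \l}{\l+q+1}{w}
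 =C\frac{(q+1)_q}{(\l+q+1)_q}(1-w)^\l\hyp21{-q,\ \l}{-2q}{1-w}.
\end{align*}
The second step is the quadratic transformation \cite[(15.8.15)]{DLMF}, and the third
re-expands a polynomial of degree $q$ about $w=1$. So $f(w)$ is a positive multiple
of $\sum_{k=0}^q\binom qk(\l)_k(2q-k)!\,(1-w)^{\l+k}$. The average of $(1-w)^p$ is
$(1-r)^p(1-t)^p\,{}_2F_1(p,p;1;rt)$, and the lemma follows.
\end{proof}

The coefficients of $\Psi_p$ can change sign when $p>A$, so the terms in Lemma
\ref{lem:G} cannot be treated separately. We represent all of them by one positive
measure. The next lemma is a form of the spectral decomposition of the Berezin
transform (cf.\ \cite{UU}), in which continuous dual Hahn polynomials enter as
Clebsch--Gordan coefficients (cf.\ \cite{GK}). We give a direct proof.

\begin{lem}\label{lem:spectral}
Let $A,B>1$ with $A-B\notin\ZZ$, let $h=(A+B-1)/2$, and let
$$
 \Sigma:=i\RR\cup\big\{\nu>0:\ \nu\in\tfrac12(|A-B|-1)-\NN_0\big\}.
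$$
For all $m,l\in\NN_0$ there is a positive measure $\s$ on $\Sigma$ such that, for
every real $p<h$, the coefficient of $r^mt^l$ in $\Psi_p$ equals
\begin{equation}\label{eq:spectral}
 \int_\Sigma\frac{\Gamma(h-p+\nu)\Gamma(h-p-\nu)}{\Gamma(A-p)\Gamma(B-p)}\,d\s(\nu).
\end{equation}
At real points of $\Sigma$, removable singularities in $p$ are filled in by continuity.
\end{lem}

\begin{proof}
By symmetry we may assume $D:=l-m\ge0$. Let
$$
 u=\tfrac12(A-B+1),\qquad v=\tfrac12(B-A+1)+D,
$$
so that $u+v=D+1$, $u+h=A$ and $v+h=B+D$. Define $s_n(\nu;\b)$ by
\begin{equation}\label{eq:cdH}
 \sum_{n=0}^\infty s_n(\nu;\b)z^n=(1-z)^{\nu-\b}\,{}_2F_1(u+\nu,v+\nu;u+v;z).
\end{equation}
Then $n!\,(u+v)_n\,s_n(\nu;\b)$ is the continuous dual Hahn polynomial
$S_n(-\nu^2;u,v,\b)$. For $\b>\max\{0,-u,-v\}$, its orthogonality relation
\cite[Section 9.3]{KLS} is
\begin{equation}\label{eq:cdHorth}
 \int s_ns_{n'}\,\Gamma(\b+\nu)\Gamma(\b-\nu)\,d\tau(\nu)
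 =\frac{(D!)^2\,\Gamma(n+u+\b)\Gamma(n+v+\b)}{n!\,(n+D)!}\,\delta_{n,n'}.
\end{equation}
Here $\tau$ has the density $\frac1{2\pi}|\Gamma(u+ix)\Gamma(v+ix)/\Gamma(2ix)|^2$ at
$\nu=ix$, $x>0$. If $u<0$, it has in addition the masses
$$
 \frac{2\nu\,\Gamma(v+\nu)\Gamma(v-\nu)}{e!\,\Gamma(1-2u-e)}
 \qquad\hbox{at}\quad\nu=-u-e>0,\quad e\in\NN_0,
$$
and the same holds with $u$ and $v$ interchanged if $v<0$. Thus $\tau$ is a positive
measure on $\Sigma$ that does not depend on $\b$.

By \eqref{eq:cdH}, $s_m(\nu;h)=\sum_{n=0}^m\frac{(p)_{m-n}}{(m-n)!}s_n(\nu;h-p)$.
Set $d\s=(D!)^{-2}s_m(\nu;h)^2d\tau$. For $p<0$, \eqref{eq:cdHorth} with $\b=h-p$
shows that \eqref{eq:spectral} equals
$$
 \sum_{n=0}^m\left(\frac{(p)_{m-n}}{(m-n)!}\right)^2\frac{(A-p)_n}{n!}\,\frac{(B-p)_{n+D}}{(n+D)!}.
$$
This is the required coefficient, and it is a polynomial in $p$.

It remains to see that \eqref{eq:spectral} is analytic for $\operatorname{Re}p<h$.
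This is clear for the integral over $i\RR$, whose integrand decays exponentially. At
a real point of $\Sigma$ we have $h-\nu=\min\{A,B\}+e$ with $e\in\NN_0$, so that
$\Gamma(h-p-\nu)/\Gamma(\min\{A,B\}-p)$ is a polynomial in $p$.
\end{proof}

\begin{lem}\label{lem:U}
Let $\l>1$ be a noninteger, let $q\in\NN_0$, and let $\Sigma$ be the set in Lemma
\ref{lem:spectral} for $A=2\l$ and $B=\l+2q+1$. Then, for all $\nu\in\Sigma$,
$$
 U_q(\nu):=\sum_{k=0}^q\binom qk\frac{\Gamma(\l+k)}{\Gamma(\l-k)}\,
 \Gamma\big(\tfrac\l2+q-k+\nu\big)\Gamma\big(\tfrac\l2+q-k-\nu\big)\ge0.
$$
\end{lem}

\begin{proof}
We write a factor containing $\pm\nu$ for the product over both signs. Sheppard's
transformation \cite[Corollary 3.3.4]{AAR} gives, for $n\in\NN_0$,
\begin{align*}
 U_n(\nu)&=\Gamma\big(\tfrac\l2+n\pm\nu\big)
 \hyp32{-n,\ \l,\ 1-\l}{1-\frac\l2-n+\nu,\ 1-\frac\l2-n-\nu}{1}\\
 &=\Gamma\big(\tfrac\l2\pm\nu\big)\big(\tfrac{3\l}2\pm\nu\big)_n\,Q_n,
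 \qquad Q_n:=\hyp32{-n,\ n+\l,\ \l}{\frac{3\l}2+\nu,\ \frac{3\l}2-\nu}{1}.
\end{align*}
Now $Q_n$ is a Hahn polynomial of degree $n$ with complex parameters, evaluated at
$-\l$. Its three-term recurrence \cite[(9.5.3)]{KLS} is a rational identity in the
parameters, and it reads $a_nQ_{n+1}=(a_n-c_n-\l)Q_n+c_nQ_{n-1}$, where
$$
 a_n=\frac{(n+\l)\big((n+\frac{3\l}2)^2-\nu^2\big)}{(2n+\l)(2n+\l+1)},\qquad
 c_n=\frac{n\big((n-\frac\l2)^2-\nu^2\big)}{(2n+\l-1)(2n+\l)}.
$$
A direct computation gives
$$
 b_n:=a_n-c_n-\l=(\l-1)\,\frac{(2n+\l)^2+4\l(\l-1)-4\nu^2}{4\big((2n+\l)^2-1\big)}.
$$
Consequently, as meromorphic functions of $\nu$,
\begin{equation}\label{eq:Urec}
 \frac{n+\l}{(2n+\l)(2n+\l+1)}\,U_{n+1}
 =b_nU_n+c_n\big((n-1+\tfrac{3\l}2)^2-\nu^2\big)U_{n-1},
\end{equation}
where the last term is absent for $n=0$. There are three kinds of points in $\Sigma$.

(i) If $\nu\in i\RR$, then $U_0(\nu)>0$ and all coefficients in \eqref{eq:Urec} are
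nonnegative. Hence $U_q(\nu)\ge0$.

(ii) If $\nu$ is real and $A>B$, then $0<\nu\le\frac\l2-q-1$. All gamma functions in
the definition of $U_q(\nu)$ then have positive arguments.

(iii) If $\nu$ is real and $B>A$, then $\nu=q_0-\frac\l2$ for an integer $q_0$ with
$\frac\l2<q_0\le q$. Since $\l\notin\ZZ$, the values $U_n(\nu)$, $n\ge q_0-1$, are
finite, and
$$
 U_{q_0}(\nu)=\sum_{k=0}^{q_0}\binom{q_0}k\Gamma(\l+k)\Gamma(2q_0-k)>0.
$$
Moreover $c_{q_0}=0$, and the coefficients in \eqref{eq:Urec} are nonnegative for
$n\ge q_0$. Induction from $n=q_0$ gives $U_q(\nu)\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
The coefficients of $G$ are continuous in $\l$, so we may assume $\l\notin\ZZ$. For
$A=2\l$ and $B=\l+2q+1$ we have $h=\frac{3\l}2+q$. The numbers $p=\l+k$,
$0\le k\le q$, are less than $h$, and $\Gamma(B-p)=(2q-k)!$. By Lemmas \ref{lem:G}
and \ref{lem:spectral}, each coefficient of $G$ is a positive multiple of
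$\int_\Sigma U_q\,d\s$ for some positive measure $\s$. This integral is nonnegative
by Lemma \ref{lem:U}.
\end{proof}

\section{Norms of the Ces\`aro means}

In this section we take $c=1+\min_i\k_i$ and $b=\l-c$, so that
$$
 \s_\k=|\k|-\min_i\k_i+d-\tfrac12=b-\tfrac12.
$$

\begin{thm}\label{thm:norm}
Let $\k_i\ge0$ for $1\le i\le d+1$, $\delta\ge0$ and $m\ge2$. For $p=1$ and
$p=\infty$,
\begin{equation}\label{eq:norm}
 \sup_{N\ge1}\|S_m^\delta(\sH_{\k,N})\|_p\sim
 \begin{cases}1,&\delta>\s_\k,\\ \log m,&\delta=\s_\k,\\ m^{\s_\k-\delta},&\delta<\s_\k,\end{cases}
$$
with constants depending only on $\k$ and $\delta$. The upper bound holds for all
$1\le p\le\infty$.
\end{thm}

For example, least squares approximation of degree $m$ on the equally spaced points
of a $d$-dimensional simplex has Lebesgue constant $O(m^{d-1/2})$ on these points,
for every $N\ge m$.

By Corollary \ref{cor:transfer}, the upper bound is a problem in one variable. We use
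weighted $\ell^2$ estimates, as is customary for multiplier theorems (see, e.g.,
\cite{BC}). Let $z_j=j(j+b)/(N(N+\l))$ and
$$
 J\phi(t):=\a(t)\big(\phi(t)-\phi(t+1)\big)+\g(t)\big(\phi(t)-\phi(t-1)\big),
$$
where, with $e(t)=1-t(t+\l)/(N(N+\l))$,
$$
 \a(t)=\frac{(t+b)(t+\l-1)\,e(t)}{(2t+\l-1)(2t+\l)},\qquad
 \g(t)=\frac{t(t+c-1)\,e(t-1)}{(2t+\l-2)(2t+\l-1)},
$$
and $\g(0)=0$. Since $\a(N)=0$, the operator $J$ acts on functions on
$\{0,\ldots,N\}$. The recurrence relation of the Racah polynomials
\cite[(9.2.3)]{KLS} says that $n\mapsto\sR_n(j)$ is an eigenfunction of $J$ with
eigenvalue $z_j$. Furthermore, $\pi_n\a(n)=\pi_{n+1}\g(n+1)$. Together with
\eqref{eq:orth}, this gives
\begin{equation}\label{eq:planch}
 \widehat{J\phi}(j)=z_j\widehat\phi(j),\qquad
 \sum_{j=0}^Nw_j|\widehat\phi(j)|^2=\sum_{n=0}^N\pi_n|\phi(n)|^2.
\end{equation}

\begin{lem}\label{lem:bump}
Fix an integer $k>b/2$. Let $1\le h\le L$ and let $\phi\in C^{2k}(\RR)$ satisfy
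$|\phi^{(i)}|\le h^{-i}$ for $0\le i\le2k$. Assume that $\phi$ is constant on
$(-\infty,L/4]$, and that its support in $[0,\infty)$ lies in a subinterval of
$[0,4L]$ of length $4h$. Then $\|\phi\|_*\le C(L/h)^{\s_\k}$, where $C$ depends only
on $\k$ and $k$.
\end{lem}

\begin{proof}
If $N\le L/4$, then $\phi$ is constant on $\{0,\ldots,N\}$ and
$\|\phi\|_*=|\phi(0)|\le1$, because $\widehat1(j)=\delta_{j,0}/w_0$. If $L\le16k$,
the bound follows from the Cauchy--Schwarz inequality and \eqref{eq:planch}. So
assume $16k<L<4N$.

The rational factors in front of $e(t)$ and $e(t-1)$ do not depend on $N$, and both
tend to $1/4$ at infinity. For $1\le t\le2N$ we have $|e^{(i)}(t)|\le CN^{-i}$, and
the $i$-th derivative of $e(t)-e(t-1)$ is at most $CN^{-i-1}$ in absolute value.
Hence
$$
 |\a^{(i)}(t)|\le Ct^{-i},\qquad|(\a-\g)^{(i)}(t)|\le Ct^{-i-1},\qquad1\le t\le2N.
$$
Write
$$
 J\phi(t)=-\a(t)\big(\phi(t+1)-2\phi(t)+\phi(t-1)\big)
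 -(\a-\g)(t)\big(\phi(t)-\phi(t-1)\big).
$$
For $1\le l\le k$, the function $J^l\phi$ vanishes for $t\le L/4-l$. Since $h\le L$,
induction on $l$ gives $|(J^l\phi)^{(i)}|\le Ch^{-2l-i}$ on $[L/8,N+k-l]$ for
$i\le2k-2l$. Thus $(1+h^2J)^k\phi$ is bounded by $C$ on $\{0,\ldots,N\}$, and it is
supported on at most $Ch$ points of $[0,5L]$. By \eqref{eq:planch} and
\eqref{eq:size},
$$
 \sum_{j=0}^Nw_j(1+h^2z_j)^{2k}|\widehat\phi(j)|^2\le ChL^{2b-1}.
$$
On the other hand, since $h<4N$ and $4k>2b$,
$$
 \sum_{j=0}^N\frac{w_j}{(1+h^2z_j)^{2k}}
 \le\frac C{N^{2b}}\sum_{j=0}^\infty\frac{(j+1)^{2b-1}}{(1+hj/N)^{4k}}\le Ch^{-2b}.
$$
The Cauchy--Schwarz inequality now gives $\|\phi\|_*\le C(L/h)^{b-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
The function
$$
 \rho(t):=\frac{\Gamma(m+1-t+\delta)}{\Gamma(m+1-t)\,\Gamma(\delta+1)\,A_m^\delta}
$$
interpolates $A^\delta_{m-n}/A^\delta_m$. It satisfies $\rho(0)=1$ and
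$|\rho^{(i)}(t)|\le Cm^{-\delta}(m+1-t)^{\delta-i}$ for $0\le t\le m+\frac12$. Choose
a smooth $\chi$ that equals $1$ on $(-\infty,\frac14]$ and $0$ on $[\frac12,\infty)$.
Choose a smooth $\psi$ supported in $[\frac12,2]$ with $\sum_{l\ge0}\psi(2^{-l}t)=1$
for $t\ge1$. At the nonnegative integers, the multiplier of $S_m^\delta$ equals
$\chi(t/m)+\sum_{l\ge0}(\phi_l+\widetilde\phi_l)$, where
\begin{align*}
 \phi_l(t)&=\chi(t/m)\big(\rho(t)-1\big)\psi(2^{-l}t),\\
 \widetilde\phi_l(t)&=\big(1-\chi(t/m)\big)\rho(t)\,\psi\big(2^{-l}(m+1-t)\big).
\end{align*}
Both vanish unless $2^l\le4m$. Up to constant factors, Lemma \ref{lem:bump} applies
to $\chi(t/m)$ with $L=h=m$, to $(m/2^l)\phi_l$ with $L=h=2^l$, and to
$(m/2^l)^\delta\widetilde\phi_l$ with $L=m$ and $h=\min\{2^l,m\}$. By Corollary
\ref{cor:transfer},
$$
 \|S_m^\delta(\sH_{\k,N})\|_p\le C+C\sum_{1\le2^l\le4m}
 \left(\frac{2^l}m+\Big(\frac{2^l}m\Big)^{\delta-\s_\k}\right),
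$$
which gives the upper bound.

For the lower bound, note that the norms for $p=1$ and $p=\infty$ agree. Fix $m$ and
let $N\to\infty$. The law of $y/N$ converges weakly to $W_\k$, so its moments
converge. Hence the kernel of $S_m^\delta(\sH_{\k,N})$, as a polynomial in
$(x/N,y/N)$, converges uniformly on the simplex to the kernel of the Ces\`aro means
$S_m^\delta(W_\k)$. It follows that
$$
 \liminf_{N\to\infty}\|S_m^\delta(\sH_{\k,N})\|_\infty\ge\|S_m^\delta(W_\k)\|_\infty.
$$
The last norm has the order stated in \eqref{eq:norm} by
\cite[Section 2.3]{DaX}, where the parameters are our $\k_i+\frac12$.
\end{proof}

\section{Positive definite sequences}

Following \cite{GS}, call a sequence $\{\rho_n\}$ with $\rho_0=1$ \emph{Hahn positive
definite} for a given $N$ if $\sum_{n=0}^N\rho_n\sP_n(x,y)\ge0$ for all
$x,y\in\ZZ_N^{d+1}$. Call it \emph{Jacobi positive definite} if the multiplier
operator that it defines for $W_\k$ is positive.

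Let $d=1$, $a=\k_1+1$ and $b=\k_2+1$, ordered so that $1\le a\le b$. The Jacobi
polynomials $R_n(s):={}_2F_1(-n,n+\l-1;b;s)$ are orthogonal with respect to the
probability measure $d\omega$ proportional to $s^{b-1}(1-s)^{a-1}ds$ on $[0,1]$, and
$\int R_n^2\,d\omega=1/\pi_n$ with $c=a$. By Gasper's theorem \cite{G72}, the Jacobi
positive definite sequences are exactly the sequences
\begin{equation}\label{eq:mixture}
 \rho_n=\int_0^1R_n(s)\,d\nu(s),\qquad\hbox{$\nu$ a probability measure}.
\end{equation}

\begin{thm}\label{thm:d=1}
Let $d=1$ and $1\le a\le b$. For $0\le s\le1$ and $x,y\in\ZZ_N^2$,
$$
 \sK_s(x,y):=\sum_{n=0}^NR_n(s)\sP_n(x,y)\ge0.
$$
Consequently, $\sP_n(x,y)=\pi_n\int_0^1R_n(s)\sK_s(x,y)\,d\omega(s)$ is an average of
$\pi_nR_n$ against a probability measure.
\end{thm}

\begin{proof}
Let $W_{a,b}(x)=(a)_{x_1}(b)_{x_2}/(x_1!\,x_2!)$ and
$Df(x)=f(x_1+1,x_2)-f(x_1,x_2+1)$. By the difference equation and the shift relation
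of the Hahn polynomials \cite[Section 9.5]{KLS}, $D$ maps a Hahn polynomial $f$ of
degree $n$ with parameters $(a,b,N)$ to one of degree $n-1$ with parameters
$(a+1,b+1,N-1)$, and for every $g$
$$
 ab\sum_{|x|=N-1}W_{a+1,b+1}\,Df\,Dg=n(n+\l-1)\sum_{|x|=N}W_{a,b}\,fg.
$$
Iterating this relation shows that, for arbitrary $f$ and $g$,
\begin{align*}
 &\frac{N!}{(\l)_N}\sum_{|x|=|y|=N}W_{a,b}(x)W_{a,b}(y)f(x)g(y)
 \sum_{n=0}^N(-n)_k(n+\l-1)_k\sP_n(x,y)\\
 &\qquad=(-1)^k(a)_k(b)_k\sum_{|x|=N-k}W_{a+k,b+k}\,D^kf\,D^kg.
\end{align*}
Take $f(x)=X^x$ and $g(y)=Y^y$, so that $D^kf=(X_1-X_2)^kX^x$. Multiply by
$s^k/(k!\,(b)_k)$ and sum over $k$ and $N\ge0$. The binomial theorem gives
$$
 \sum_{N=0}^\infty\frac{N!}{(\l)_N}\sum_{|x|=|y|=N}W_{a,b}(x)W_{a,b}(y)\sK_s(x,y)X^xY^y
 =(1-X_2Y_2)^{a-b}\Delta^{-a},
$$
where $\Delta=(1-X_1Y_1)(1-X_2Y_2)+s(X_1-X_2)(Y_1-Y_2)$.

Since $b\ge a$, it remains to show that $\Delta^{-a}$ has nonnegative coefficients.
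These are, up to positive factors, linearization coefficients of Laguerre
polynomials, whose nonnegativity is due to Koornwinder \cite{K78}; see also
\cite{AIK}. Here is a short proof. Let $O$ be the plane rotation with
$O_{11}^2=1-s$, and let $M=O^{\mathsf T}\operatorname{diag}(X)\,O\operatorname{diag}(Y)$.
Then $\Delta=\det(I-M)$ and $\det M=X_1X_2Y_1Y_2$. The terms of degree $n$ in $X$ in
$\Delta^{-a}$ add up to
$$
 (\det M)^{n/2}\,C_n^a\Big(\frac{\operatorname{tr}M}{2\sqrt{\det M}}\Big),
$$
where $C_n^a$ is the Gegenbauer polynomial. For $a\ge1$, $C_n^a$ is a nonnegative
combination of the $C^1_{n-2l}$ \cite[(18.18.16)]{DLMF}, so it suffices to take
$a=1$. In that case the expression is the trace of the $n$-th symmetric power of $M$,
which equals $\sum_{|x|=|y|=n}(O^{(n)}_{x,y})^2X^xY^y$. Here $O^{(n)}$ is the real
orthogonal matrix of the $n$-th symmetric power of $O$.
\end{proof}

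For $a=b=1$ the kernel is, up to a constant, the square of a Wigner rotation matrix
element, and the theorem reduces to a formula of Meckler \cite{Me}.

\begin{cor}\label{cor:P2}
Let $d=1$ and $\k_1,\k_2\ge0$. A sequence is Hahn positive definite for every $N$ if
and only if it is Jacobi positive definite.
\end{cor}

\begin{proof}
A sequence of the form \eqref{eq:mixture} is Hahn positive definite by Theorem
\ref{thm:d=1}. Conversely, let $\{\rho_n\}$ be Hahn positive definite for every $N$.
Apply its multiplier operator to $\sQ_n(y_2;b-1,a-1,N)$ and evaluate at $x=(N,0)$.
This gives $\rho_n=\sum_j\sQ_n(j)\nu_N(j)$ for $n\le N$, with a probability measure
$\nu_N$ independent of $n$. For fixed $n$, $\sQ_n(j)-R_n(j/N)\to0$ uniformly in $j$.
Passing to a weak limit point of the rescaled $\nu_N$ yields \eqref{eq:mixture}.
\end{proof}

Both hypotheses of the corollary matter. If $0<a=b<1$, the coefficient of
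$X_1X_2Y_1Y_2$ in $\Delta^{-a}$ at $s=\frac12$ is $a(a-1)/2<0$, so Theorem
\ref{thm:d=1} fails for $N=2$.

For $d=2$ and $\k=0$, the sequence $\rho_n={}_2F_1(-n,n+2;2;s)$, $0\le s\le1$, is
Jacobi positive definite. Indeed, it is the sequence of eigenvalues of a spherical
mean on the complex projective plane, acting on torus invariant functions. For $N=3$
and $x=(1,1,1)$, however, \eqref{eq:closed} gives the values
$1,0,\frac{15}7,\frac{48}7$ for $\sP_0(x,x),\ldots,\sP_3(x,x)$. Hence
$$
 \sum_{n=0}^3\rho_n\sP_n(x,x)=10(1-s)(1-2s)(1-3s),
$$
which is negative for $\frac13<s<\frac12$. Thus Corollary \ref{cor:P2} does not
extend to two variables, and Theorem \ref{thm:positive} cannot be obtained by
transferring all positive multipliers from the continuous simplex.

\end{document}
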